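\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amscd,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\t{{\bf t}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\DR}{DR}

\title[Hirzebruch class, nearby cycles and attracting sets]
{Localized Hirzebruch class, nearby cycles and Bia\l ynicki-Birula decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

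\begin{abstract}
We express the localized Hirzebruch class of a mixed Hodge module by iterated nearby cycles. We extend Weber's limit formula to all varieties with a torus action, and in a smooth ambient space we lift it to an isomorphism of complexes of coherent sheaves.
\end{abstract}

\maketitle

When $\C^*$ acts on a complex variety, the localization theorem distributes the Hirzebruch class among the components of the fixed point set. Each contribution is a function of the equivariant parameter $\t$. Weber \cite{We} proved that for a subvariety of a smooth complete variety this function tends, as $\t\to-\infty$, to the Hirzebruch class of the Bia\l ynicki-Birula cell. We strengthen his theorem in three ways, always allowing mixed Hodge modules as coefficients.

First we remove the assumptions on the space. By Theorem \ref{limit} the limit formula holds, in integral $K$-theory, on every variety with a torus action. Next, in a smooth ambient space, we compute the whole function of $\t$. Theorem \ref{exact} presents it as a fraction in which every coefficient of the numerator is a Hirzebruch class of iterated nearby cycles. The class of the cell is the extreme coefficient. This allows us to say exactly which local classes occur at the origin of a representation (Corollary \ref{image}). Finally, Theorem \ref{sheaf} shows that the limit formula is the Euler characteristic of an isomorphism in the derived category of the cotangent bundle. In particular each Hodge number of a singular cell can be read from the local data (Corollary \ref{numbers}).

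\tableofcontents

\section{Localization in equivariant $K$-theory}\label{ktheory}

A variety is a reduced separated scheme of finite type over $\C$. We fix a torus $\T$ and a cocharacter $\sigma:\C^*\to\T$. The word \emph{weight} always refers to the action of $\sigma$. Characters are written multiplicatively and identified with one-dimensional representations. The torus acts on functions by $(gx)(b)=x(g^{-1}b)$, so a coordinate along a direction of weight $w$ has weight $-w$. We often use the fact that a smooth $\T$-variety is covered by invariant affine open sets \cite{Su}.

Let $G^\T(X)$ be the Grothendieck group of equivariant coherent sheaves, and let $\iota:X^\sigma\to X$ be the inclusion of the fixed point set. For singular spaces the role of the Atiyah-Bott-Berline-Vergne formula is played by a theorem of Thomason.

\begin{theorem}[\cite{Th}, \S2]
The map $\iota_*:G^\T(X^\sigma)\to G^\T(X)$ becomes an isomorphism after inverting the elements $1-q$, where $q$ runs through the characters of nonzero weight.
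\end{theorem}

These denominators suffice because $X\setminus X^\sigma$ is stratified by invariant pieces, each carrying an invertible semi-invariant function of nonzero weight. If $q$ is its character, then $1-q$ annihilates all equivariant $K$-groups of the piece.

Put $\Loc(a)=\iota_*^{-1}(a)$. This operation commutes with proper push-forward and with restriction to invariant open sets. Let us expand $(1-q)^{-1}$ as $\sum_{j\ge0}q^j$ if the weight of $q$ is positive, and as $-\sum_{j>0}q^{-j}$ if it is negative. Then $\Loc(a)$ becomes a series $\sum_{k\gg-\infty}a_k$, with $a_k\in G^\T(X^\sigma)$ of weight $k$. We write
\begin{equation}
\lim_{\t\to-\infty}\Loc(a)=a_0\qquad\text{if } a_k=0\text{ for all }k<0 .
\end{equation}
For $\T=\C^*$ and $\sigma=id$ the class $\Loc(a)$ is a rational function of the identity character $\theta=e^\t$. The series is its Laurent expansion at $\theta=0$, and the limit is the usual one.

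Suppose $B$ is a smooth $\T$-variety and $Z$ is a component of $B^\sigma$. The normal bundle splits according to the sign of the weights, $\nu=\nu^+\oplus\nu^-$. Let $n^\pm$ be the rank of $\nu^\pm$ and let $\pm d^\pm$ be the weight of $\det\nu^\pm$. By the self-intersection formula
\begin{equation}\label{abbv}
\Loc(a)_{|Z}=\frac{a_{|Z}}{\lambda_{-1}(\nu^*)} .
\end{equation}
The weights of the denominator lie in $[-d^+,d^-]$. Its part of weight $-d^+$ is the invertible class $(-1)^{n^+}\det(\nu^+)^*$.

\section{Attracting sets and hyperbolic localization}

The cells of a smooth variety were constructed by Bia\l ynicki-Birula. For singular varieties we use the formulation of Drinfeld, which does not require invariant affine neighbourhoods.

\begin{theorem}[\cite{BB}, \cite{Dr}]
To a $\T$-variety $X$ one functorially associates a $\T$-variety $X^+$ with equivariant morphisms
\begin{equation}
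\epsilon:X^+\to X,\qquad r:X^+\to X^\sigma,\qquad i:X^\sigma\to X^+ .
\end{equation}
The map $\epsilon$ is a bijection onto the set of points $b$ for which $\lim_{\lambda\to0}\sigma(\lambda)b$ exists. The map $r$ is affine and sends a point to its limit, and $i$ is the section with $\epsilon i=\iota$. If $X=B$ is smooth, then $\epsilon$ identifies $B^+_Z=r^{-1}(Z)$ with a smooth locally closed subvariety, in which $Z$ has normal bundle $\nu^+$.
\end{theorem}

The corresponding operation on constructible complexes is the hyperbolic localization of Braden \cite{Br},
\begin{equation}
M^+=i^!\epsilon^*M .
\end{equation}
For equivariant $M$ the natural map
\begin{equation}\label{contraction}
M^+\longrightarrow r_!\epsilon^*M
\end{equation}
is an isomorphism by the contraction principle, see \cite{Br,DG}. The same holds for mixed Hodge modules, since isomorphisms are detected on the underlying complexes. If $f:Y\to X$ is equivariant and $M=f_!\Q_Y$, then $M^+$ is the direct image with compact supports of the constant sheaf under $Y\times_XX^+\to X^\sigma$.

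\section{Earlier results on the limit}

The motivic Chern class $mC_y$ and the Hirzebruch class $td_y$ of a singular variety were defined in \cite{BSY}. For the equivariant versions see \cite{We,FRW,AMSS}. In a smooth ambient space they are related by $td_y=td(B)\,ch(mC_y)$. Our starting point is the following.

\begin{theorem}[Weber \cite{We}]\label{weber}
Let $\T=\C^*$, let $B$ be smooth and complete, and let $f:X\to B$ be equivariant. Then
\begin{equation}
\lim_{\t\to-\infty}\frac{td_y^\T(X\to B)_{|Z}}{eu^\T(\nu)}=td_y\big(f^{-1}(B_Z^+)\to Z\big)\in H^*(Z)[y].
\end{equation}
\end{theorem}

Feh\'er, Rim\'anyi and Weber \cite{FRW} carried the argument over to $K$-theory in order to bound Newton polytopes. Koncki \cite[\S4]{Ko1} gave a version for a one-dimensional subtorus of a bigger torus and applied it to stable envelopes \cite{Ko2}. Bounds for classes twisted by a $\Q$-divisor are due to Koncki and Weber \cite{KW}. These results concern classes in a smooth ambient space. The proofs pass to a resolution and compute with characteristic classes of vector bundles.

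Two simple examples suggest that more is true.

\begin{example}\rm
Let $X$ be $\P^1$ with $0$ and $\infty$ identified. As observed in \cite{We}, this curve has no equivariant embedding into a smooth variety. Using the normalization we find
\begin{equation}
\Loc mC_y(X)=\frac{1+y\theta^{-1}}{1-\theta^{-1}}+\frac{1+y\theta}{1-\theta}-1=-y .
\end{equation}
This is the $\chi_y$-genus of $X^+=\C$.
\end{example}

\begin{example}\rm
Let $f:\C\to\C$ be the map $s\mapsto s^m$, with the standard action on the source. The coordinate on the target has character $q=\theta^{-m}$, and
\begin{equation}
\Loc mC_y(f)=\frac{1+y\theta^{-1}}{1-\theta^{-1}}=\frac{1+(1+y)\sum_{j=1}^{m-1}q^{j/m}+y\,q}{1-q}.
\end{equation}
The two limits see only the first and the last term of the numerator. The remaining terms correspond to the nontrivial eigenvalues of the monodromy of $f$.
\end{example}

Our tool is the compatibility of the Hodge filtration with the $V$-filtration. Sch\"urmann \cite{Sch} used it to prove that $mC_y$ commutes with specialization. Proposition \ref{onestep} below is an equivariant refinement of his theorem, on the level of complexes. Chen, Dirks, Olano and Saito \cite{CD,CDS,CDO} computed the two ordinary restrictions of a Hodge module by filtered Koszul complexes. For linear actions with all normal weights of the same sign, Theorem \ref{sheaf} is essentially contained in their work. Here the signs are arbitrary. Associating coherent sheaves on the cotangent bundle to equivariant Hodge modules goes back to Tanisaki \cite{Ta}. Weight intervals such as $[-d^+,d^-]$ are familiar from the windows of Halpern-Leistner \cite{HL}.

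\section{Hirzebruch class of a Hodge module}

We use the algebraic mixed Hodge modules of Saito \cite{Sa1,Sa2}, with right $\cD$-modules. In order to separate the eigenvalues of monodromy we extend the coefficients to $\overline\Q\subset\C$. Thus an object is a module of Saito with an action of a number field $\Bbbk\subset\C$. Its filtered $\cD$-module is the summand on which $\Bbbk$ acts by the given inclusion. All the properties quoted below pass to such summands.

On every variety $X$ there are exact functors
\begin{equation}
\Omega^p=\gr^F_{-p}\DR(-)[p]:\ D^b\MHM(X)\longrightarrow D^b_{coh}(X).
\end{equation}
They commute with proper direct images and \'etale inverse images, and $\Omega^p(M)=0$ for almost all $p$, see \cite[\S2.3]{Sa1} and \cite{BSY}. The complex $\Omega^p(\Q_X)$ is the Du Bois complex $\underline\Omega^p_X$, by \cite{Sa3}. If $B$ is smooth and $(\cM,F)$ underlies $M$, then $\gr M=\gr^F\cM$ is a graded coherent sheaf on $T^*B$. Its restriction to the zero section is the Koszul complex $\gr^F\DR(M)=\gr M\otimes\Lambda^\bullet T_B$. Here and below restrictions of coherent complexes are derived.

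A module on a $\T$-variety is \emph{equivariant} if its two inverse images on $\T\times X$ are identified, subject to the cocycle condition. Since $\T$ is connected, such modules form a full subcategory closed under subquotients. Its Grothendieck group $K^\T\MHM(X)$ is therefore a subgroup of $K_0\MHM(X)$. By smooth base change these subgroups are preserved by $f^*$ and $f_!$ for equivariant $f$.

For subvarieties of smooth $\T$-varieties the following class is discussed in \cite{MS}. In general we proceed by transport of structure, as is done for finite groups in \cite{CMSS}.

\begin{proposition}\label{class}
For an equivariant module $M$ the sheaves $\cH^j\Omega^p(M)$ are naturally equivariant. The homomorphism
\begin{equation}\label{mc}
mC_y:K^\T\MHM(X)\to G^\T(X)[y^{\pm1}],\qquad mC_y(M)=\sum_{p,j}(-1)^j[\cH^j\Omega^p(M)]\,y^p
\end{equation}
commutes with proper equivariant push-forward.
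\end{proposition}

\begin{proof}
The closed points of $\T$ act on $\cH^j\Omega^p(M)$ by functoriality. If $X$ is equivariantly embedded in a smooth variety, then $\Omega^p(M)$ is a complex of equivariant sheaves, so the action is algebraic. An arbitrary $X$ has an equivariant \'etale cover by affine varieties \cite[\S4]{AHR}, and these embed into representations. An equivariant structure is determined by the action of the closed points, hence it descends to $X$. Likewise, equivariance of a morphism or of a coherent subsheaf can be tested on the closed points of $\T$.

Let $f$ be proper. The cohomology of $Rf_*\Omega^p(M)\simeq\Omega^p(f_*M)$ is the abutment of two spectral sequences, with second pages $R^af_*\cH^b\Omega^p(M)$ and $\cH^a\Omega^p(H^bf_*M)$. Both are compatible with the closed points of $\T$, so they are spectral sequences of equivariant sheaves. The two filtrations of the abutment have invariant refinements with isomorphic quotients. Hence the two second pages have the same Euler characteristic in the equivariant Grothendieck group.
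\end{proof}

The class $mC_y(f_!\Q_Y)$ is additive, commutes with proper maps, and equals $\lambda_y(T^*B)$ for the identity of a smooth $B$. Thus it is the usual motivic Chern class of $f$.

\section{Monodromic modules and nearby cycles}\label{nearby}

Nearby cycles of an equivariant module need not be equivariant, so we need a larger category. Let $B$ be a smooth $\T$-variety. For $\xi\in{\rm Lie}\,\T$ let $\xi_B$ be the vector field by which $\xi$ acts on functions. We call a Hodge module $M$ \emph{monodromic} if
\begin{itemize}
\item[(i)] the sheaves $F_p\cM\subset\cM$ and the multiplication $\cM\otimes\cD_B\to\cM$ are equivariant for a finite cover of $\T$,
\item[(ii)] the $\cD$-linear operators $\rho_\xi(m)=\xi(m)+m\,\xi_B$ are nilpotent.
\end{itemize}
Equivariant modules are monodromic, with $\rho_\xi=0$.

Over an invariant affine open set the isotypic components of $\cM$ are the generalized eigenspaces of the operators $m\mapsto-m\xi_B$. Therefore the action in (i) is unique, the condition is local, and every morphism of monodromic modules is equivariant. In particular these modules form an abelian category. Moreover,
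\begin{equation}\label{zero}
\text{if $\sigma$ acts trivially on $B$, then a monodromic module has weight $0$.}
\end{equation}
A \emph{monodromic complex} is a bounded complex of monodromic modules. Its class is defined by (\ref{mc}). We pass to finite covers of $\T$ without changing notation, so fractional characters and weights are allowed.

Let $x$ be a function on $B$ and let $h:\{x=0\}\to B$ be the inclusion. Let $(\cN,F)$ be the direct image of $(\cM,F)$ under the graph embedding into $B\times\C$, with coordinate $z$ on $\C$. We regard $\cN$ as a sheaf on $B$. We recall the facts we need from \cite[\S3.1--3.2, \S5.1]{Sa1} and \cite[\S2]{Sa2}.

The module $\cN$ has a canonical filtration $V^\alpha$, $\alpha\in\Q$, which is decreasing, exhaustive and discrete. It satisfies $V^\alpha z\subset V^{\alpha+1}$ and $V^\alpha\partial_z\subset V^{\alpha-1}$, and $z\partial_z+\alpha$ is nilpotent on $\gr_V^\alpha\cN$. The following maps are bijective:
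\begin{align}
z&:F_pV^\alpha\cN\to F_pV^{\alpha+1}\cN&&\text{for }\alpha>0,\label{V1}\\
\partial_z&:F_p\gr_V^\alpha\cN\to F_{p+1}\gr_V^{\alpha-1}\cN&&\text{for }\alpha<1.\label{V2}
\end{align}
For $0<\alpha\le1$ the filtered module $(\gr^\alpha_V\cN,F_{\bullet-1})$ underlies the nearby cycle module $\psi_x^\alpha M$ for the eigenvalue $\exp(-2\pi\sqrt{-1}\,\alpha)$. With the unshifted filtration it underlies the Tate twist $\psi_x^\alpha M(-1)$. The module $(\gr^0_V\cN,F)$ underlies the unipotent vanishing cycles $\phi_xM$. These functors are exact, and we apply them to complexes termwise. We define
\begin{equation}\label{Psi}
\Psi^\alpha_xM=\begin{cases}
\Cone\big(\partial_z:\psi^1_xM\to\phi_xM\big)&\text{for }\alpha=0,\\
\psi_x^\alpha M[1]\oplus\psi^\alpha_xM(-1)&\text{for }0<\alpha<1,\\
\Cone\big(z:\phi_xM\to\psi^1_xM(-1)\big)&\text{for }\alpha=1.
\end{cases}
\end{equation}
In the middle case the class is $(1+y)\,mC_y(\psi^\alpha_xM[1])$. At the ends, by \cite[2.24]{Sa2},
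\begin{equation}\label{ends}
\Psi^0_xM\simeq h_*h^*M,\qquad \Psi^1_xM\simeq h_*h^!M[1].
\end{equation}

\begin{proposition}\label{stable}
{\rm(a)} A module on a smooth closed invariant subvariety of $B$ is monodromic if and only if its direct image on $B$ is.

{\rm(b)} Let $M$ be monodromic and let $x$ be semi-invariant with character $q$. Then $\psi^\alpha_xM$ and $\phi_xM$ are monodromic. The action which $\gr^\alpha_V\cN$ inherits from $\cN$ is the monodromic action twisted by $q^\alpha$.

{\rm(c)} Let $j:U\to B$ be an invariant open set and $M$ a monodromic complex. Then $j_!j^*M\to M\to j_*j^*M$ are represented by maps of monodromic complexes.
\end{proposition}

\begin{proof}
(a) The filtered direct image preserves (i) and takes $\rho_\xi$ to $\rho_\xi$. The original filtered module is recovered as the annihilator of the ideal of the subvariety.

(b) Let $z$ have character $q$. Then $\cN$ is monodromic by (a). The $V$-filtration is canonical, hence invariant. We have $\xi_{B\times\C}=\xi_B+dq(\xi)\,z\partial_z$. So on $\gr_V^\alpha\cN$ the operator $m\mapsto\xi(m)+m\xi_B$ equals $\rho_\xi-dq(\xi)z\partial_z$. This is $\alpha\,dq(\xi)$ plus a nilpotent operator.

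(c) Suppose first that $U$ is affine, so that $j_!j^*$ and $j_*j^*$ are exact. We may assume that $B$ is connected and $U$ is nonempty. The complement of $U$ is an invariant divisor, hence locally it is given by a semi-invariant function. After the graph embedding the two extensions are $V^{>0}\cN\otimes_{V^0\cD}\cD$ and $\cN[z^{-1}]$, where $V^0\cD=\cD_B\langle z,z\partial_z\rangle$. Their Hodge filtrations are, respectively,
\[
F_p=\sum_{k\ge0}(F_{p-k}V^{>0}\cN)\,\partial_z^k,\qquad F_p=\sum_{k\ge0}(F_{p-k}V^{1}\cN)\,z^{-1}\partial_z^k ,
\]
see \cite[\S3.2]{Sa1}, \cite[\S2]{Sa2} and \cite{SS}. Thus (i) holds. An endomorphism of either extension is determined by its restriction to $U$, which gives (ii). In general we cover $U$ by invariant affine sets and represent $j_!j^*M$ and $j_*j^*M$ by \v Cech complexes, as in \cite[\S4.4]{Sa2}.
\end{proof}

By (c) the constant sheaf of any invariant locally closed subvariety, extended by zero, is represented by a monodromic complex.

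\section{The main result}

We begin with the limit formula. The variety is not assumed to be complete, normal, or embeddable in a smooth one.

\begin{theorem}\label{limit}
For every $\T$-variety $X$ and every $M\in K^\T\MHM(X)$ the limit of the localized class exists, and
\begin{equation}
\lim_{\t\to-\infty}\Loc mC_y(M)=mC_y(r_!\epsilon^*M)\in G^\T(X^\sigma)[y^{\pm1}].
\end{equation}
\end{theorem}

For $X$ smooth and complete and $M=f_!\Q$, we obtain Theorem \ref{weber} by applying $td(Z)\,ch(-)$ to (\ref{abbv}). Other choices of $M$ are the intersection complex, the extensions of equivariant admissible variations of Hodge structure, and the vanishing cycles of invariant functions.

The next theorem gives the localized class without passing to the limit. Let $B$ be smooth. By a \emph{system of equations} we mean a sequence of semi-invariant functions $x_1,\dots,x_n$ on $B$, with characters $q_1,\dots,q_n$ of nonzero weights, whose common zero set is $B^\sigma$. The sequence need not be regular. For $\alpha\in([0,1]\cap\Q)^n$ put
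\begin{equation}
q^\alpha=q_1^{\alpha_1}\cdots q_n^{\alpha_n},\qquad \Psi^\alpha M=\Psi^{\alpha_n}_{x_n}\cdots\Psi^{\alpha_1}_{x_1}M .
\end{equation}
The terms of $\Psi^\alpha M$ are supported on $B^\sigma$, and we regard it as a complex on $B^\sigma$. It vanishes for all but finitely many $\alpha$.

\begin{theorem}\label{exact}
Let $M$ be a monodromic complex on a smooth $\T$-variety $B$.

{\rm(a)} For every system of equations
\begin{equation}\label{formula}
\Loc mC_y(M)=\frac{\sum_{\alpha\in[0,1]^n}q^\alpha\,mC_y(\Psi^\alpha M)}{\prod_{k=1}^n(1-q_k)} .
\end{equation}
The classes $mC_y(\Psi^\alpha M)$ have weight zero, that is, they do not depend on $\t$.

{\rm(b)} Every component $Z\subset B^\sigma$ has an invariant neighbourhood with an equivariant principal $(\C^*)^\ell$-bundle $\pi:P\to B'$ over it, such that $P^\sigma=\pi^{-1}(Z)$ and $P$ has a system of equations for the torus $\T'=\T\times(\C^*)^\ell$. Under the identification $G^{\T'}(P^\sigma)=G^\T(Z)$, formula (\ref{formula}) for $\pi^*M$ computes $(1+y)^\ell\Loc mC_y(M)_{|Z}$.
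\end{theorem}

Since $1+y$ is not a zero divisor, this determines the contribution of every component. No bundle is needed when $Z$ has an invariant affine neighbourhood, for example when it is a point.

Finally we lift the limit formula to sheaves. The splitting $T^*B_{|Z}=T^*Z\oplus\nu^*$ embeds $T^*Z$ in $T^*B$ as a fixed component. An equivariant complex on $T^*Z$ is the direct sum of its parts $(-)_k$ of weight $k$.

\begin{theorem}\label{sheaf}
Let $M$ be a monodromic complex on a smooth $\T$-variety $B$, and let $Z$ be a component of $B^\sigma$. The weights of $(\gr M)_{|T^*Z}$ lie in $[-d^+,d^-]$. In the derived category of graded coherent sheaves on $T^*Z$ there is a natural isomorphism
\begin{equation}\label{iso}
\big((\gr M)_{|T^*Z}\big)_{-d^+}\simeq\gr(M^+_{|Z})\otimes\det(\nu^+)^*[n^+].
\end{equation}
Consequently, for every $p$,
\begin{equation}\label{isoDR}
\big(\Omega^p(M)_{|Z}\big)_{-d^+}\simeq\Omega^p(M^+_{|Z})\otimes\det(\nu^+)^*[n^+].
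\end{equation}
The cohomology modules of $M^+$ are monodromic, and in both formulas the two sides have equal $\T$-equivariant classes.
\end{theorem}

Replacing $\sigma$ by $\sigma^{-1}$ we obtain a description of the part of weight $d^-$ by the repelling cell.

\begin{remark}\rm
Unlike Theorem \ref{limit}, the last two theorems require a smooth ambient space, although the support of $M$ may have arbitrary singularities. The individual terms in (\ref{formula}) depend on the equations and on their order. We do not assert that (\ref{iso}) holds in the $\T$-equivariant derived category. The equivariant class of its right side is defined through the cohomology modules of $M^+$.
\end{remark}

\section{Cutting a Hodge module by one function}

For a semi-invariant function $x$ with character $q$ let $\Kos(x)$ be the complex $x:\cO_B\otimes q\to\cO_B$, placed in degrees $-1$ and $0$. We work in the derived category of equivariant quasi-coherent sheaves. We say that a complex is \emph{built from} the complexes $A_\alpha$ if it is a successive extension of finitely many pieces whose direct sum is $\bigoplus A_\alpha$.

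\begin{proposition}\label{onestep}
Let $M$ be a monodromic complex. Then $\Omega^p(M)\otimes\Kos(x)$ is built from the complexes $\Omega^p(\Psi_x^\alpha M)\otimes q^\alpha$, $0\le\alpha\le1$. The pieces correspond to the two cones and to the individual summands in (\ref{Psi}).
\end{proposition}

\begin{proof}
All the constructions below are functorial, so it is enough to treat a single module and then take total complexes.

Let $N=\gr^F\cN$. This is a graded module over ${\rm Sym}(T_B)[z,\zeta]$, where $\zeta$ is the symbol of $\partial_z$. Consider the Koszul complex
\[
C=N\otimes\Lambda(u,v),\qquad du=z,\quad dv=\zeta .
\]
Here $u$ has character $q$ and Hodge degree $0$, while $v$ has character $q^{-1}$ and Hodge degree $1$. The graded de Rham complex commutes with the graph embedding, under which $x$ becomes $z$. Therefore
\begin{equation}\label{kos}
\gr^F\DR(M)\otimes\Kos(x)\simeq C\otimes\Lambda^\bullet T_B ,
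\end{equation}
and it suffices to decompose $C$ as a complex of ${\rm Sym}(T_B)$-modules.

The $V$-filtration induces an exhaustive filtration of $C$ by the subcomplexes
\[
C^{\ge\alpha}=\big[\,V^\alpha N\,uv\longrightarrow V^{\alpha-1}N\,u\oplus V^{\alpha+1}N\,v\longrightarrow V^\alpha N\,\big].
\]
For $\alpha>1$ both components of the differential given by $z$ are bijective by (\ref{V1}). So $C^{\ge\alpha}$ is acyclic. With $N^\alpha=\gr_V^\alpha N$, the quotient $C^\alpha=C^{\ge\alpha}/C^{>\alpha}$ is the total complex of the square
\[
\begin{CD}
N^\alpha\,uv@>z>>N^{\alpha+1}\,v\\
@V\zeta VV @VV\zeta V\\
N^{\alpha-1}\,u@>z>>N^\alpha .
\end{CD}
\]
By (\ref{V2}) the left arrow is bijective for $\alpha<1$, and the right one for $\alpha<0$. By (\ref{V1}) the top arrow is bijective for $\alpha>0$. In particular $C^\alpha$ is acyclic for $\alpha<0$. It follows that $C\simeq C^{\ge0}/C^{>1}$ is a successive extension of the finitely many nonzero $C^\alpha$ with $0\le\alpha\le1$. We identify them using Proposition \ref{stable}(b).
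\begin{itemize}
\item For $\alpha=0$ the square is quasi-isomorphic to its right column $N^1v\to N^0$. This is $\gr\Psi^0_xM$, because $v$ accounts for the shift of $F$ in $\psi^1_xM$ and cancels the twist by $q$.
\item For $0<\alpha<1$ it is again quasi-isomorphic to its right column. The term of degree $0$ is $N^\alpha=\gr(\psi_x^\alpha M(-1))\otimes q^\alpha$. The term of degree $-1$ is $N^{\alpha+1}v\simeq N^\alpha uv=\gr(\psi^\alpha_xM)\otimes q^\alpha$.
\item For $\alpha=1$ it is quasi-isomorphic to its bottom row $N^0u\to N^1$. This is $\gr(\Psi^1_xM)\otimes q$.
\end{itemize}
Now we apply (\ref{kos}) and take the part of Hodge degree $-p$.
\end{proof}

Each piece is, up to a character, the complex $\Omega^p$ of a monodromic complex. So the proposition can be applied again, and by induction we get the following.

\begin{corollary}\label{cube}
For a system of equations $x_1,\dots,x_n$, the complex
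\[
\Omega^p(M)\otimes\Kos(x_1)\otimes\dots\otimes\Kos(x_n)
\]
is built from the complexes $\iota_*\Omega^p(\Psi^\alpha M)\otimes q^\alpha$, $\alpha\in[0,1]^n$. Each $\Omega^p(\Psi^\alpha M)$ has weight zero.
\end{corollary}

The last statement follows from Proposition \ref{stable}(a) and (\ref{zero}).

\section{The localized class before passing to the limit}

\begin{proof}[Proof of Theorem \ref{exact}]
(a) Taking classes in Corollary \ref{cube} we get
\[
\prod_{k=1}^n(1-q_k)\cdot mC_y(M)=\iota_*\sum_\alpha q^\alpha\,mC_y(\Psi^\alpha M),
\]
which is (\ref{formula}).

(b) Cover $Z$ by connected invariant affine open sets $U_1,\dots,U_\ell$, each meeting $Z$ and no other fixed component. Let $B'$ be their union. Then $D_k=B'\setminus U_k$ is an invariant divisor. The bundle $\cO(D_k)$ has a linearization for which its canonical section $s_k$ is invariant. As $Z$ is connected and not contained in $D_k$, the cocharacter $\sigma$ acts trivially on $\cO(D_k)_{|Z}$. Let $P$ be the fibre product of the frame bundles of the $\cO(D_k)$. Then $P^\sigma=\pi^{-1}(Z)$, and $s_k$ is a $\T'$-semi-invariant function of weight zero on $P$.

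The ideal of $Z\cap U_k$ in $U_k$ is generated by finitely many semi-invariant functions $x$ of nonzero weight. For large $m$ the function $xs_k^m$ is regular on $P$ and vanishes over $D_k$. These functions, for all $k$ and all the generators $x$, form a system of equations on $P$.

The complex $\pi^*M$ is monodromic for $\T'$, since the filtration and the operators $\rho_\xi$ are pulled back from $B'$. The complex $\Omega^p(\pi^*M)$ has a filtration with quotients $\pi^*\Omega^{p-j}(M)\otimes\Omega^j_{P/B'}$, and the bundle $\Omega^1_{P/B'}$ is equivariantly trivial of rank $\ell$. Hence $mC_y(\pi^*M)=(1+y)^\ell\,\pi^*mC_y(M)$. By (\ref{abbv}) the same relation holds for the localized classes.
\end{proof}

\section{The limit on the level of sheaves -- smooth case}

This section contains the proof of Theorem \ref{sheaf}. We write $\iota$ for the inclusion of $Z$ and $M^+$ for $M^+_{|Z}$. Put
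\[
R(M)=(\gr M)_{|T^*Z},\qquad E(M)=R(M)_{-d^+},\qquad L=\det(\nu^+)^*[n^+].
\]
The functor $R$ is defined on the whole of $D^b\MHM(B)$. The functor $E$ is defined on complexes which are monodromic for the action of $\C^*$ through $\sigma$. Both are exact. We use equations only to prove a vanishing statement, which is local. The isomorphism is then constructed globally.

\begin{proposition}\label{vanishing}
The weights of $R(M)$ lie in $[-d^+,d^-]$. If $M^+=0$, then $E(M)=0$.
\end{proposition}

\begin{proof}
Each $R(M)_k$ has bounded, coherent and graded cohomology, so its support is a closed cone in $T^*Z$. By Nakayama's lemma it vanishes if its restriction to the zero section does. It is therefore enough to prove both statements for the complexes $\Omega^p(M)_{|Z}$, near a given point $b\in Z$.

We may assume that $B$ is affine and $B^\sigma=Z$. The ideal of $Z$ is generated by semi-invariants of nonzero weight. Choose among them $x_1,\dots,x_n$ whose differentials form a basis of $\nu_b^*$. After passing to a smaller invariant affine neighbourhood they form a regular sequence generating the ideal. The weight of $x_k$ is $-w_k$, where $w_1,\dots,w_n$ are the weights of $\nu$. We order the functions so that $w_k<0$ exactly for $k\le n^-$. The first $n^-$ functions vanish on $B_Z^+$. Their zero set is smooth along $Z$ and has the same dimension as $B^+_Z$ there, so the two coincide near $Z$.

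The complex in Corollary \ref{cube} is now $\iota_*(\Omega^p(M)_{|Z})$. Take its sections over $B$. The pieces with index $\alpha$ have weight
\[
-\sum_k\alpha_kw_k\in[-d^+,d^-].
\]
The value $-d^+$ is attained only for $\alpha=(0,\dots,0,1,\dots,1)$, with $n^-$ zeros. For this $\alpha$, by (\ref{ends}), we first take the $*$-restriction to $\{x_1=\dots=x_{n^-}=0\}$ and then the $!$-restriction to $Z$. So $\Psi^\alpha M\simeq M^+[n^+]$, and both claims follow.
\end{proof}

\begin{proposition}\label{supported}
If the cohomology of a monodromic complex $M$ is supported on $Z$, then there is a natural isomorphism $\gr(\iota^!M)\otimes L\simeq E(M)$. The two sides have equal $\T$-equivariant classes.
\end{proposition}

\begin{proof}
Let $K$ be any bounded complex of Hodge modules on $Z$, with the trivial action of $\sigma$. Then $\gr(\iota_*K)=\kappa_*\varpi^*\gr K$, where
\[
T^*Z\stackrel{\varpi}\longleftarrow T^*B_{|Z}\stackrel{\kappa}\longrightarrow T^*B .
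\]
The map $\kappa$ is a regular embedding whose conormal bundle is the pull-back of $\nu^*$. So the functor $L\kappa^*\kappa_*$ has a natural filtration with quotients $(-)\otimes\Lambda^j\nu^*[j]$. Since $T^*Z$ is a section of $\varpi$, the complex $R(\iota_*K)$ has a natural filtration with quotients $\gr K\otimes\Lambda^j\nu^*[j]$. The only summand of $\Lambda^\bullet\nu^*$ of weight $-d^+$ is $\det(\nu^+)^*$. Hence
\begin{equation}\label{onZ}
E(\iota_*K)\simeq\gr K\otimes L .
\end{equation}
This isomorphism is $\T$-equivariant if $K$ is monodromic.

For any monodromic complex $M$ consider the composition
\[
\gr(\iota^!M)\otimes L\simeq E(\iota_*\iota^!M)\to R(\iota_*\iota^!M)\to R(M)\to E(M).
\]
The first arrow is the inclusion of a summand and the last one is a projection. The middle arrow is induced by adjunction, disregarding the torus action. We have obtained a morphism of exact functors. If $M$ is a single module supported on $Z$, the adjunction map is an isomorphism of modules, hence it preserves weights. So the composition is an isomorphism. By truncation it is an isomorphism whenever the cohomology of $M$ is supported on $Z$. The statement about classes follows from (\ref{onZ}) applied to the cohomology modules.
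\end{proof}

\begin{proof}[Proof of Theorem \ref{sheaf}]
The bound on weights has been proved. Removing $\overline{B_Z^+}\setminus B_Z^+$ from $B$ changes neither side of (\ref{iso}), so we assume that $\epsilon:B_Z^+\to B$ is a closed embedding. Let $j$ and $j'$ be the inclusions of the complements of $B^+_Z$ and of $Z$. By Proposition \ref{stable}(c) we have maps of monodromic complexes $M\to M'\leftarrow M''$, where
\begin{align*}
M'&=\Cone(j_!j^*M\to M)\simeq\epsilon_*\epsilon^*M,\\
M''&=\Cone(M'\to j'_*j'^*M')[-1]\simeq\iota_*M^+ .
\end{align*}
Both maps become isomorphisms after applying $i^!\epsilon^*$. By Proposition \ref{vanishing} the functor $E$ annihilates their cones. This gives equivariant isomorphisms
\[
E(M)\simeq E(M')\simeq E(M'').
\]
Proposition \ref{supported} applied to $M''$ yields (\ref{iso}) and the equality of classes. The cohomology of $M^+$ is monodromic because that of $M''$ is. Restricting to the zero section we get (\ref{isoDR}).
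\end{proof}

\section{The limit for arbitrary varieties}

\begin{proof}[Proof of Theorem \ref{limit}]
Suppose first that $X$ is smooth. By Theorem \ref{sheaf} the class $mC_y(M)_{|Z}$ has no terms of weight smaller than $-d^+$, and its term of weight $-d^+$ is
\[
(-1)^{n^+}\det(\nu^+)^*\cdot mC_y(M^+_{|Z}).
\]
The first factor is the lowest term of the denominator in (\ref{abbv}). So the limit exists and equals $mC_y(M^+)$. We conclude by (\ref{contraction}).

Next we check that both sides of the formula commute with proper equivariant maps $f:Y\to X$. For the left side this follows from Proposition \ref{class}, since the push-forward along $f^\sigma:Y^\sigma\to X^\sigma$ preserves weights. For the right side consider
\[
g:Y^+\longrightarrow(Y\times_XX^+)_{red}.
\]
By the valuative criterion of properness $g$ is bijective. Hence it is an isomorphism over each stratum of some stratification of the target, and $g_!g^*$ is the identity on the Grothendieck group of Hodge modules. Base change now gives $\epsilon_X^*f_!=f^+_!\epsilon_Y^*$ on Grothendieck groups, where $f^+:Y^+\to X^+$ is the induced map. Since $r_Xf^+=f^\sigma r_Y$, we obtain
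\[
r_{X!}\,\epsilon_X^*\,f_!=f^\sigma_!\,r_{Y!}\,\epsilon^*_Y .
\]
It remains to apply Proposition \ref{class} to $f^\sigma$.

Finally, $K^\T\MHM(X)$ is generated by proper direct images from smooth $\T$-varieties. Indeed, let $M$ be an equivariant module and let $f:Y\to X$ be an equivariant resolution of its support \cite{BM}. Then $[M]-f_*f^*[M]$ is a combination of equivariant modules with supports of smaller dimension, and we argue by induction.
\end{proof}

\section{Local invariants at an isolated fixed point}

The existence of the limits is a constraint on the localized class. Theorem \ref{exact} imposes stronger constraints. We show that for virtual Hodge modules on a representation there are no others.

\begin{corollary}\label{image}
Let $B=\C^n$ be a representation whose coordinates have characters $q_1,\dots,q_n$ of nonzero weights. The image of $K^\T\MHM(B)$ under $\Loc mC_y$ is the $\Z[y^{\pm1}]$-module spanned by the elements
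\begin{equation}\label{gens}
\prod_{k\in I}\frac{(1+y)\,q_k^{\alpha_k}}{1-q_k},
\end{equation}
where $I\subset\{1,\dots,n\}$, $\alpha_k\in(0,1]\cap\Q$, and $\prod_{k\in I}q_k^{\alpha_k}$ is a character of $\T$.
\end{corollary}

\begin{proof}
By (\ref{Psi}) we have $mC_y(\Psi^0_xM)+mC_y(\Psi^1_xM)=(1+y)\,mC_y(\psi^1_xM[1])$. So Proposition \ref{onestep} gives
\begin{equation}\label{special}
(1-q)\,mC_y(M)=(1-q)\,mC_y(\Psi^0_xM)+(1+y)\sum_{0<\alpha\le1}q^\alpha\,mC_y(\psi^\alpha_xM[1]).
\end{equation}
Apply this to the coordinates, one after another. We end with Hodge structures at the origin, whose classes lie in $\Z[y^{\pm1}]$. Thus $\Loc mC_y(M)$ is a combination of products (\ref{gens}), so far without the integrality condition. Multiply by $\prod_{k=1}^n(1-q_k)$. The terms violating the condition then involve only non-integral characters, while $mC_y(M)_{|0}$ and the other terms involve only integral ones. So the former add up to zero.

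Conversely, let $K_\alpha$ be the rank one local system on $\C^*$ whose nearby cycles have exponent $\alpha$, of Hodge type $(0,0)$ and extended by zero to $\C$. By (\ref{special}) its localized class is $(1+y)q^\alpha/(1-q)$. Take the external product of the $K_{\alpha_k}$ for $k\in I$ and of the skyscrapers at $0$ for $k\notin I$. Its localized class is (\ref{gens}). The integrality condition means that the local system has no monodromy along $\T$, so the product is equivariant. A Tate twist by $-1$ multiplies the class by $-y$.
\end{proof}

For an isolated fixed point Theorem \ref{weber} computes alternating sums of the Hodge numbers of the cell. Formula (\ref{isoDR}) with $M=\Q_X$ computes each of them.

\begin{corollary}\label{numbers}
Let $X$ be a closed invariant subvariety of a smooth variety $B$, and let $b$ be an isolated point of $B^\sigma$. For all $p$ and $j$ the weights of ${\rm Tor}_j^{\cO_B}(\underline\Omega^p_X,\C_b)$ lie in $[-d^+,d^-]$, and
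\begin{equation}
{\rm Tor}_j^{\cO_B}(\underline\Omega^p_X,\C_b)_{-d^+}\simeq\gr_F^pH_c^{\,n^++p-j}(X\cap B^+_b;\C).
\end{equation}
\end{corollary}

\begin{example}\rm
If $X$ has Du Bois singularities, then $\underline\Omega^0_X=\cO_X$ and the corollary is a statement about the syzygies of $X$.

Let $X\subset\C^3$ be the cone over a smooth cubic curve $\Gamma$, with the scalar action. Then $n^+=d^+=3$. The equation of $X$ spans ${\rm Tor}_1(\cO_X,\C_0)$ and has weight $-3$. It corresponds to $\gr_F^0H^2_c(X)=H^1(\Gamma,\cO_\Gamma)$.

Let $X\subset\C^n$ be the union of coordinate subspaces given by a simplicial complex $\Delta$. Let $\sigma$ act with weight $1$ in the directions belonging to a set $I$, and with weight $-1$ in the others. For $p=0$ the right side is the reduced cohomology $\widetilde H^{|I|-j-1}(\Delta_{|I};\C)$ of the induced subcomplex. We recover Hochster's formula \cite{Ho} for the Betti numbers of a Stanley-Reisner ring over $\C$. Thus the formulas of Hochster and of Weber are both consequences of the isomorphism (\ref{iso}).
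\end{example}

\end{document}
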